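# Stable Extended Objects in the Massive 1+1 Dimensional Nambu–Jona-Lasinio Model: Existence at Every Filling and the Chiral Limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study fermion bags in the large $N$ Nambu–Jona-Lasinio model in 1+1 dimensions with a bare fermion mass. This model is not integrable, and the reflectionless backgrounds of the massless theory do not solve it. We prove that for every bare mass and every filling fraction $0<\nu\le1$ the renormalized energy has an absolute minimum among static backgrounds. The minimizing bag is lighter than any two fragments with the same total fermion number. Near the chiral limit its mass per flavor, in units of the fermion mass, is
$$\frac{\sin\pi\nu}{\pi}+\frac{2m_\pi}{\pi}\Big(1-\cos\frac{\pi\nu}{2}\Big)+O(m_\pi^{5/3}).$$
For $\nu<1$ its profile tends to a twisted kink with two sine-Gordon tails, as Thies conjectured. No ansatz is made for the background.

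## 1 Introduction

Two dimensional four-fermion theories [1] allow one to see how "hadrons" form out of "quarks". Their large $N$ bound states were found by inverse scattering, by Dashen, Hasslacher and Neveu [2] for discrete chiral symmetry and by Shei [3] for continuous chiral symmetry. Feinberg and Zee [4] obtained Shei's bag directly from the resolvent of the Dirac operator, and suggested that such methods might reach non-integrable models. Bags with any number of levels, and their time dependent versions, have since been constructed [5,6]. All these solutions are reflectionless.

Here we consider the simplest non-integrable deformation,
$$\mathcal L=\bar\psi(i\gamma^\mu\partial_\mu-m_0)\psi+\frac{g^2}{2}\left[(\bar\psi\psi)^2+(\bar\psi i\gamma_5\psi)^2\right],\tag{1.1}$$
with $N\to\infty$ flavors. We combine the scalar and pseudoscalar mean fields into one complex field $\Delta(x)$ and set the physical fermion mass to 1. One parameter survives renormalization, $\gamma=\pi m_0/Ng^2$. We write $m_\pi=2\sqrt\gamma$, which is the pion mass to leading order.

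At $\gamma=0$ the vacua form the circle $|\Delta|=1$. The bag with $\nu N$ valence fermions is the twisted kink [3,4], whose profile and mass per flavor are
$$\Delta_\theta(x)=\cos\theta-i\sin\theta\,\tanh(x\sin\theta),\qquad \theta=\pi\nu,\qquad M_0(\nu)=\frac{\sin\pi\nu}{\pi}.\tag{1.2}$$
For $\gamma>0$ the only vacuum is $\Delta=1$, and (1.2) has infinite energy.

What replaces it is known only in part. For $\nu=1$ and small $\gamma$ there is a sine-Gordon ansatz [7], refined by a derivative expansion [8]. Boehmer, Karbstein and Thies [9] gave expansions for $\gamma\gg1$ and for $\nu\ll\min(1,\sqrt\gamma)$, together with a numerical minimization over a parity symmetric trial family. They also found that the baryon is not reflectionless. Thies [10] treated $\nu\ll1$ near the chiral limit, and conjectured that at any filling the bag is a twisted kink closed up by an arc of the vacuum circle. He later realized this picture in the massless theory in a box [11]. To our knowledge, neither the existence and stability of the bag nor its mass near the chiral limit at general $\nu$ has been derived.

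Let $M(B)$ be the infimum of the energy per flavor over all static backgrounds at fermion number $BN$; the precise definition follows (2.6). We prove three results.

**I. Existence and stability.** *For every $\gamma>0$ and $0<\nu\le1$, the infimum $M(\nu)$ is attained. Every minimizing sequence has a subsequence that converges in $L^2$, up to translations, to a minimizer. The valence level of a minimizer lies strictly inside the gap, and*
$$M(\nu)<M(B)+M(\nu-B)\qquad\text{for all real }B\ne0,\nu.\tag{1.3}$$

**II. Mass bounds.** *In the same range,*
$$\frac{1+2\gamma}{\pi}\sin\frac{\pi\nu}{1+2\gamma}\le M(\nu)\le M(1)+M_0(\nu),\qquad M(\nu)<\nu,\qquad M(1)\le\frac{2m_\pi}{\pi}.\tag{1.4}$$

**III. Chiral limit.** *For fixed $0<\nu\le1$ and $\gamma\to0$,*
$$M(\nu)=\frac{\sin\pi\nu}{\pi}+\frac{2m_\pi}{\pi}\Big(1-\cos\frac{\pi\nu}{2}\Big)+O(\gamma^{5/6}).\tag{1.5}$$
*If $\nu<1$, suitably centered minimizers converge to (1.2) in $L^2_{\rm loc}$. On the scale $y=m_\pi x$ they converge in $L^2(dy)$ to $e^{i\beta_*}$, where*
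$$\beta_*(y)=-4\,{\rm sgn}(y)\arctan\Big(e^{-|y|}\tan\frac{\pi\nu}{4}\Big).\tag{1.6}$$

These statements concern the static energy at $N=\infty$. We do not claim that the minimizer is unique, or that (1.5) is uniform in $\nu$.

The main difficulty is that a bag with $\nu$ close to 1 could split into a full baryon and a light antifermion bag. At $\gamma=0$ the two have exactly the same energy as the original bag, so crude estimates cannot exclude this channel.

We use several known tools. Expressing the energy through scattering data goes back to [2,3]. Writing spectral invariants as squares in Miura-type variables is familiar from the Gross–Pitaevskii equation [12]. Inequality (3.1) is an estimate of Keller type, for which see [13]. Chirally rotated trial states appear in [7,11], and the compactness scheme is that of Lions [14].

Section 2 sets up the energy, and Section 3 bounds it from both sides. Section 4 closes all decay channels, and Section 5 constructs the bag. Section 6 treats the chiral limit. Continuity estimates are collected in Appendix A, and the effect of a chiral rotation is computed in Appendix B.

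## 2 The Energy of a Static Background

### 2.1 The Dirac sea

The Dirac Hamiltonian is
$$H=\begin{pmatrix}-i\partial_x&\Delta\\ \bar\Delta&i\partial_x\end{pmatrix},\qquad \Delta=1+\phi .$$
We call $\Delta$ *regular* if it is smooth and, at $\pm\infty$, approaches constants of modulus one rapidly with all its derivatives. Physical backgrounds tend to 1 at both ends. Twisted ones will be needed as auxiliary objects. Norms without a subscript are $L^2$ norms.

For ${\rm Im}\,z>0$ let $\psi$ solve $H\psi=z\psi$ and decay at $-\infty$. Then $s=i\psi_1/\psi_2$ satisfies $|s|<1$, and
$$s'=\Delta+2izs-\bar\Delta s^2,\qquad \ln a(z)=\int\big(-iz+\bar\Delta s-\sqrt{1-z^2}\,\big)\,dx .\tag{2.1}$$
Here $a$ is the inverse transmission coefficient, that is, the determinant of $H-z$ relative to the vacuum.

At chemical potential $\mu\in(-1,1)$, the grand potential per flavor is
$$-\frac1\pi\int_0^\infty\ln|a(\mu+i\omega)|\,d\omega+\frac1{2Ng^2}\int\big(|\Delta-m_0|^2-|1-m_0|^2\big)dx .$$
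Put $\omega=\sinh t$ and $\kappa=\cosh t$. The gap equation $\pi/Ng^2=\gamma+\int d\omega/\kappa$ removes the divergence and leaves $\Omega(\mu)+\gamma\|\phi\|^2/2\pi$, where
$$\Omega(\mu)=-\frac1\pi\int_0^\infty\Big(\ln|a(\mu+i\omega)|-\frac{I}{2\kappa}\Big)d\omega,\qquad I=\int(|\Delta|^2-1)\,dx .\tag{2.2}$$

At $z=i\omega$ define $D=2\omega s/(1-|s|^2)$ and $\lambda=\sqrt{\omega^2+|D|^2}$. Equation (2.1) gives
$${\rm Re}(\bar\Delta D)-|D|^2=\tfrac12\lambda',\qquad \omega+{\rm Re}(\bar\Delta s)=\lambda-\tfrac12\big(\ln(1-|s|^2)\big)' .$$
The total derivatives integrate to zero. The energy of the sea is therefore a sum of squares:
$$E_{\rm sea}\equiv\Omega(0)=\frac1{2\pi}\int_0^\infty G(\kappa)\,dt,\qquad G\equiv I-2\kappa\ln|a(i\omega)|=\int\big[|\Delta-D|^2+(\lambda-\kappa)^2\big]dx .\tag{2.3}$$

### 2.2 Levels and fermion number

For real $z=E$ in the gap, $s=e^{i\alpha}$. The Prüfer angle $\alpha$ obeys
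$$\alpha'=2E+2\,{\rm Im}(\Delta e^{-i\alpha}).\tag{2.4}$$
For $\Delta=1$ this equation has the stable point $\arcsin E$ and the unstable point $\pi-\arcsin E$. The angle starts at the stable point. It ends at a stable point unless $E$ is an eigenvalue, in which case it ends at an unstable one. Set
$$Q(E)=\frac{\alpha(+\infty)-\alpha(-\infty)}{2\pi}.\tag{2.5}$$
By oscillation theory [15], $Q$ jumps by $+1$ at each eigenvalue and is otherwise constant.

From (2.1) we have ${\rm Im}\ln a(E+i0)=-\pi Q(E)$. The Cauchy–Riemann equations applied to (2.2) then give $\Omega'(\mu)=-Q(\mu)$. Thus $Q(\mu)$ is the fermion number of the state filled up to $\mu$, including the part induced in the sea.

For a physical background $Q$ is an integer. We label the levels by $e_j=\inf\{E:Q(E)\ge j\}$, $j\in\mathbb Z$, with $e_j=1$ if the set is empty. Each $e_j$ is either an eigenvalue or a threshold $\pm1$. The energy at fermion number $B$ per flavor is the Legendre transform $\sup_\mu[\Omega(\mu)+B\mu]$ plus the mass term:
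$$\mathcal E_B=E_{\rm sea}+\int_0^1(B-Q)_+\,dE+\int_{-1}^0(Q-B)_+\,dE+\frac{\gamma}{2\pi}\|\phi\|^2 .\tag{2.6}$$
This is convex in $B$, with slope $e_j$ on $[j-1,j]$. Hence $N\mathcal E_B$ is the least energy over all ways of distributing $BN$ fermions among the flavors. The static saddle point equations are its Euler–Lagrange equations.

We define $M(B)=\inf_\phi\mathcal E_B$ over $\phi\in L^2$. Appendix A shows that $\mathcal E_B$ is finite exactly on the space
$$X=\Big\{\phi:\int\ln(2+|\xi|)\,|\hat\phi(\xi)|^2d\xi<\infty\Big\},$$
and that it is continuous there. Lower bounds therefore need only be proved for smooth $\phi$ of compact support.

Charge conjugation $\Delta\to\bar\Delta$ gives $M(-B)=M(B)$. As an infimum of affine functions, $M$ is concave on each interval $[j-1,j]$.

### 2.3 The dispersion relation

For regular $\Delta$ there are finitely many eigenvalues, and $|a|\ge1$ on the continuum. With $k_j=\sqrt{1-e_j^2}$, the standard dispersion relation [16] is
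$$\ln|a(i\omega)|=-\sum_j{\rm artanh}\frac{k_j}{\kappa}+\frac\kappa\pi\int_0^\infty\frac{\ell(\xi)\,d\xi}{\xi^2+\kappa^2},\qquad \ell(\xi)=\sum_\pm\ln\big|a(\pm\sqrt{1+\xi^2})\big|\ge0 .$$
The limit $\kappa\to\infty$ determines $I$, and so
$$G(\kappa)=\sum_j\Big(2\kappa\,{\rm artanh}\frac{k_j}\kappa-2k_j\Big)+C(\kappa),\qquad C(\kappa)=\frac2\pi\int_0^\infty\frac{\xi^2\ell(\xi)\,d\xi}{\xi^2+\kappa^2}.\tag{2.7}$$

Define
$$f(\cos\theta)=\frac{\sin\theta-\theta\cos\theta}{\pi},\qquad g(\cos\theta)=2({\rm artanh}\sin\theta-\sin\theta).$$
The function $f$ is decreasing, with $f(1)=0$ and $f(-e)=f(e)+e$. The $j$th term in (2.7) has $t$ integral $2\pi f(|e_j|)$, as one checks by differentiating in $k_j$. Moreover $\kappa^2C(\kappa)$ is nondecreasing and $\int_0^\infty dt/\kappa^2=1$. Hence
$$2\pi E_{\rm sea}\ge\sum_j2\pi f(|e_j|)+C(1),\qquad G(1)=\sum_jg(e_j)+C(1),\qquad C(1)\ge0 .\tag{2.8}$$

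The $\theta$ derivatives of $2\pi f$ and $g$ have the decreasing ratio $\theta\cot\theta$. It follows that $h(e)=2\pi f(e)/g(e)$ increases on $(0,1)$ and satisfies $e\le h(e)\le1$. In particular,
$$2\pi E_{\rm sea}\ge h(e)\,G(1)\qquad\text{if all }|e_j|\ge e>0 .\tag{2.9}$$
We shall need the values
$$f(\tfrac1{20})>0.29,\quad f(\tfrac14)>0.203>\tfrac2{\pi^2},\quad f(\tfrac38)>0.153>\tfrac3{2\pi^2},\quad f(\tfrac34)>0.03,\quad h(\tfrac1{20})>\tfrac14,\quad h(\tfrac38)>\tfrac23 .$$

Suppose that 0 is not an eigenvalue, and let $\alpha$ be the Prüfer angle at $E=0$. By (2.4) and (2.1),
$$\Delta=e^{i\alpha}(1+r+ip),\qquad p=\tfrac12\alpha',\qquad \ln|a(0)|=\int r,\qquad G(1)=\int(r^2+p^2).\tag{2.10}$$
The difference $u$ between a Prüfer angle at energy $E$ and this one obeys
$$u'=2E-2(1+r)\sin u-2p(1-\cos u).\tag{2.11}$$

## 3 Bounds on the Mass of a Bag

### 3.1 Lower bounds

Let $j\ge1$ and $E>e_j$, so that $\alpha$ gains at least $2\pi j$. Equation (2.4) gives $|\phi|\ge\frac12\alpha'+\sin\alpha-E$. Wherever $\alpha'>0$ and $\sin\alpha>E$, we thus have $|\phi|^2\ge2\alpha'(\sin\alpha-E)$. Integrating and letting $E\downarrow e_j$,
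$$\|\phi\|^2\ge4\pi j\,f(e_j).\tag{3.1}$$

Write $B=j-1+\nu$ with $0<\nu\le1$. The occupations are $\nu_i=1,\nu,0$ for $i<j$, $i=j$, $i>j$ respectively. The two integrals in (2.6) add up to $\sum_i[\nu_i(e_i)_++(1-\nu_i)(-e_i)_+]$. With (2.8) this gives
$$\mathcal E_B\ge\sum_i\big[f(e_i)+\nu_ie_i\big]+\frac\gamma{2\pi}\|\phi\|^2 .\tag{3.2}$$
Each bracket is at least $f(|e_i|)\ge0$.

For $j\ge1$, keep only the term $i=j$ and use (3.1). The minimum of $(1+2\gamma)f(\cos\theta)+\nu\cos\theta$ lies at $\theta=\pi\nu/(1+2\gamma)$, so
$$M(j-1+\nu)\ge\frac{1+2\gamma}{\pi}\sin\frac{\pi\nu}{1+2\gamma}>M_0(\nu).\tag{3.3}$$
Since $M_0(\nu)=M_0(1-\nu)$, charge conjugation shows that $M(B)>M_0(\nu)$ for every $B\in\nu+\mathbb Z$ when $0<\nu<1$.

### 3.2 Upper bounds

First take the real background [2]
$$\phi=k\,[\tanh(kx-c)-\tanh(kx+c)],\qquad \tanh2c=k=\sin\theta .$$
It is reflectionless, with $e_1=-e_0=\cos\theta$ and $\|\phi\|^2=2g(\cos\theta)$. Therefore
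$$M(\nu)\le\nu\cos\theta+2f(\cos\theta)+\frac\gamma\pi g(\cos\theta)=\nu-\tfrac12\nu\theta^2+O(\theta^3),$$
and $M(\nu)<\nu$. At large $\gamma$, this bound and (3.3) both give $\nu-\pi^2\nu^3/24\gamma^2+O(\gamma^{-3})$, the heavy fermion limit of [9].

Next we untwist the kink (1.2) by a chiral rotation. Let $\chi$ increase from $-\theta$ to $\theta=\pi\nu$, and put $V=\chi'/2$. Appendix B shows that
$$\mathcal E_\nu[e^{i\chi}\Delta_\theta]\le M_0(\nu)+\frac1{2\pi}\int\big(V^2+\gamma|\Delta_\theta-e^{-i\chi}|^2\big)dx,\tag{3.4}$$
provided that $\nu=1$ or $\sup V<2$.

Take $\chi$ odd. For $x>0$ let $\chi=\theta-w$, where $w'=-2m_\pi\sin(w/2)$ and $w(0)=\theta$. With $k=\sin\theta$ and $T=\tanh kx$, we have for $x>0$
$$|\Delta_\theta-e^{-i\chi}|^2=4\sin^2\frac w2+2k(1-T)\sin\chi-k^2(1-T^2).$$
Use $\sin\chi\le2m_\pi x$ and $\int_0^\infty y(1-\tanh y)\,dy=\pi^2/24$. For $\nu<1$ and $m_\pi<2$ we obtain
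$$2\pi\big[M(\nu)-M_0(\nu)\big]\le4m_\pi\Big(1-\cos\frac{\pi\nu}2\Big)+\frac{m_\pi^2}2\Big(\frac{\pi^2m_\pi}{6k}-k\Big).\tag{3.5}$$
For $\nu=1$ the last term is absent. The trial field is then the sine-Gordon soliton, with $V=m_\pi\,{\rm sech}\,m_\pi x$, and for all $\gamma$
$$M(1)\le 2m_\pi/\pi .\tag{3.6}$$

The bound (3.5) is poor when the kink is wider than the pion cloud. In that regime we instead remove fermions from the sine-Gordon soliton. Its valence level satisfies
$$e_1\ge-1+\tfrac25m_\pi\qquad(m_\pi\le\sqrt2).\tag{3.7}$$
To see this, let $u=\alpha-\arg\Delta$ and $y=\tan(u/2+\pi/4)$. Then $y'=(1+E-V)-(1-E+V)y^2$. If $Q(E)\ge1$, the angle $u$ does not lose a turn, and $y$ stays bounded. Multiply the equation by $v^2$ with $v={\rm sech}\,m_\pi x$, integrate by parts, and complete the square. For $E\le-1+\frac25m_\pi$ this gives
$$0\le\int\Big[(1+E-V)v^2+\frac{v'^2}{1-E+V}\Big]\le m_\pi\Big[\frac25-\frac\pi4+\frac{m_\pi}{3(2-\frac25m_\pi)}\Big]\int v^2 .$$
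The last bracket is negative, which proves (3.7).

These trial states combine into a single inequality:
$$M(\nu)-M_0(\nu)\le\frac{2m_\pi}\pi\sqrt{\frac{\sin\eta}\eta},\qquad\eta=\pi(1-\nu)\in(0,\pi),\quad m_\pi\le\sqrt2 .\tag{3.8}$$
We check it in three cases. Note that $k=\sin\eta$, and that $1-\sqrt{k/\eta}\le\eta^2/10$ for $\eta\le\pi/2$.

*Case $k\ge m_\pi$.* By (3.5), it suffices to show $1-\sin(\eta/2)+0.21k\le\sqrt{k/\eta}$. For $\eta\le\pi/2$ this follows from $\sin(\eta/2)\ge0.45\eta$ and $\eta^2/10\le0.16\eta$. For $\eta\ge\pi/2$ it follows from $1-\sin(\eta/2)\le(\pi-\eta)^2/8\le0.31k$ and $\sqrt{k/\eta}\ge0.56k$.

*Case $k<m_\pi$, $\eta\ge1$.* Since $M(\nu)<\nu$, it suffices to show $\pi-\eta-k\le2k\sqrt{k/\eta}$. For $\eta\le\pi/2$ the left side is below $1.31$ and the right side is above $1.34$. For $\eta\ge\pi/2$ the left side is at most $(\pi-\eta)^3/6\le0.65k^3$, and the right side exceeds $k^{3/2}$.

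*Case $k<m_\pi$, $\eta<1$.* Apply $\mathcal E_\nu=\mathcal E_1-(1-\nu)e_1$ to the sine-Gordon soliton. By (3.7),
$$2\pi[M(\nu)-M_0(\nu)]\le4m_\pi+2(\eta-k)-0.8\,m_\pi\eta .$$
Here $\eta\le k/0.84$, so $2(\eta-k)\le\eta^2/3\le0.4\,m_\pi\eta$. The right side is thus at most $4m_\pi(1-\eta/10)\le4m_\pi\sqrt{k/\eta}$.

## 4 Absence of Decay Channels

### 4.1 Fully occupied levels

We show that a baryon whose top level is close to the sea cannot be much lighter than the sine-Gordon soliton:
$$\mathcal E_1\ge\frac{2m_\pi}\pi\sqrt d\qquad\text{if }e_1=-d<0,\tag{4.1}$$
$$\mathcal E_q\ge\frac{2m_\pi}\pi\qquad\text{if }q\ge2\text{ is an integer and }e_q<0.\tag{4.2}$$
The proof uses two preliminary inequalities. In the notation of (2.10), put $R=\int r^2$ and $P_\pm=\int p_\pm^2$, where $p_\pm\ge0$ are the positive and negative parts of $p$. Then $G(1)=R+P_++P_-$.

The first inequality is of Bogomolny type. If $Q(0)=q\ge1$, then for every $\gamma>0$
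$$P_++\tfrac23R+\gamma\|\phi\|^2\ge8q\sqrt\gamma .\tag{4.3}$$
Indeed, since $\int p\sin\alpha=0$,
$$\|\phi\|^2=\int\big[(r+1-\cos\alpha)^2+p^2+\sin^2\alpha\big].\tag{4.4}$$
Put $c=\cos(\alpha/2)$ and $\zeta^2=1+\frac32\gamma$, and minimize over $r$ pointwise. The left side of (4.3) is at least
$$\int\Big[(1+\gamma)p_+^2+4\gamma(1-c^2)\Big(c^2+\frac{1-c^2}{\zeta^2}\Big)\Big]dx\ \ge\ 8q\sqrt{\gamma(1+\gamma)}\int_0^1\sqrt{c^2+\frac{1-c^2}{\zeta^2}}\;dc .$$
By concavity of the square root, the last integral is at least $(1+2/\zeta)/3$. The arithmetic–geometric mean inequality gives $(1+2/\zeta)/3>\zeta^{-2/3}$ and $1+\gamma=(1+2\zeta^2)/3>\zeta^{4/3}$. This proves (4.3).

The second inequality says that the levels of positive energy can be paid for without using $P_+$:
$$g_+\equiv\sum_{e_j>0}g(e_j)\le R+P_- .\tag{4.5}$$
Choose a smooth, rapidly decaying $\tilde p\le p$ with $\int\tilde p^2\le P_-+\delta$. Form the regular background (2.10) from $r$ and $\tilde p$. The right side of (2.11) does not decrease when $p$ is lowered. The new background therefore has at least as many levels as the old one in each interval $(0,E)$. Since $g$ decreases on $(0,1)$, applying (2.8) to the new background gives $g_+\le R+P_-+\delta$. Now let $\delta\to0$.

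We shall also use the elementary implication
$$A_1A_2\ge 2d/\pi^2\quad\Longrightarrow\quad A_1+2\gamma A_2\ge(2m_\pi/\pi)\sqrt d\qquad(A_1,A_2>0).\tag{4.6}$$

We now prove (4.1). If $e_2\le\frac14$, then (3.1) and (3.2) give $\mathcal E_1\ge f(\frac14)+2\gamma d$, and (4.6) applies.

If $e_2>\frac14$, then $Q(0)=1$. Every negative level has $h(|e_j|)\ge d$, so (2.8) gives
$$2\pi E_{\rm sea}\ge\sum_{e_j>0}2\pi f(e_j)+d\,P_++d\,(R+P_--g_+).\tag{4.7}$$
The last bracket is nonnegative by (4.5). There are two possibilities.

Suppose $e_2>\frac38$. The sum in (4.7) is then at least $\frac23g_+$, and hence $2\pi E_{\rm sea}\ge d(P_++\frac23R)$. Using (4.3) with $\gamma/d$ in place of $\gamma$, we find $2\pi\mathcal E_1\ge8\sqrt{d\gamma}$, which is (4.1).

Suppose $\frac14<e_2\le\frac38$. The sum in (4.7) then exceeds $3/\pi$. Split $\gamma=\gamma'+(\gamma-\gamma')$. Bound the first part of the mass term by (4.4), and the second by (3.1). Since $dP_++\gamma'\int\sin^2\alpha\ge4\sqrt{d\gamma'}$,
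$$2\pi\mathcal E_1>\frac3\pi+4w+4\pi(w_0^2-w^2),\qquad w_0=\sqrt{d\gamma},\quad w=\sqrt{d\gamma'}\in[0,w_0].$$
If $w_0\le1/2\pi$, take $w=w_0$; the right side is $3/\pi+4w_0\ge8w_0$. Otherwise take $w=1/2\pi$; the right side is $4/\pi+4\pi w_0^2\ge8w_0$. This completes the proof of (4.1).

In each case the inequality is strict, by a margin that depends continuously on $\gamma$ and $d$ alone. So (4.1) is strict on all of $X$.

We turn to (4.2). If no level lies in $(-\frac1{20},\frac1{20})$, then $Q(0)\ge2$. By (2.9) and (4.3),
$$2\pi\mathcal E_q\ge\tfrac14\big[G(1)+4\gamma\|\phi\|^2\big]\ge8\sqrt\gamma .$$

Otherwise some $e_j$ lies in that interval, and it contributes more than $0.29$ to (3.2). Note that $j\le2$ forces $e_2\in(-\frac1{20},0)$. We use (3.1), (3.2) and (4.6) with $d=1$ and the following constants.

| Case | $A_1$ | $A_2$ |
|---|---|---|
| $j\ge3$ | $0.29$ | $3f(e_j)>0.87$ |
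| $j\le2$, $e_1\le-\frac34$ | $0.29$ | $f(e_1)>\frac34$ |
| $j\le2$, $e_1>-\frac34$ | $0.29+f(\frac34)>1/\pi$ | $2f(e_2)>2/\pi$ |

Each product exceeds $2/\pi^2$, which proves (4.2).

### 4.2 Binding inequalities

Consider a background with integer fermion number $q\ge2$. If $e_q\ge0$, then $\mathcal E_{q-1}\le\mathcal E_q$. Lower $q$ in this way until either $q=1$ or (4.2) applies. With (3.6) we obtain
$$M(q)\ge M(1)>0\qquad\text{for every integer }q\ne0 .\tag{4.8}$$

Next we prove the inequality that closes the delicate channel,
$$M(\nu)\le M(1)+M_0(\nu).\tag{4.9}$$
Let $\nu<1$ and $\eta=\pi(1-\nu)$. Take any background and put $d=-e_1$. We claim that $M(\nu)\le\mathcal E_1+M_0(\nu)$.

If $d\le\sin\eta/\eta$, removing fermions from the top level is cheap:
$$M(\nu)\le\mathcal E_1+(1-\nu)d\le\mathcal E_1+M_0(\nu).$$

If $d>\sin\eta/\eta$, the background itself is heavy. For $\gamma\le\frac12$, (4.1) and (3.8) give $\mathcal E_1\ge M(\nu)-M_0(\nu)$. For $\gamma\ge\frac12$, (3.1) gives
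$$\mathcal E_1\ge2\gamma f(-d)\ge d>\frac{\sin\eta}\eta\ge1-\frac\eta\pi=\nu>M(\nu).$$
Taking the infimum over backgrounds proves (4.9). All of (1.4) is now established.

We can now prove (1.3). For $\nu<1$ and an integer $q\ne0$, equations (3.3), (4.8) and (4.9) give
$$M(q)+M(\nu-q)>M(1)+M_0(\nu)\ge M(\nu).\tag{4.10}$$
For $\nu=1$ and $q\ne0,1$, the left side is at least $2M(1)>M(1)$.

The function $B\mapsto M(B)+M(\nu-B)$ is concave between consecutive points of $\mathbb Z\cup(\nu+\mathbb Z)$. So (1.3) holds for all $B$ outside $[0,\nu]$. For $0<B<\nu$, it could fail only if the concave function $M$ were linear on $[0,\nu]$. But $M$ has slope 1 at the origin by (1.4), while $M(\nu)<\nu$.

## 5 Existence of the Bag

Let $\phi_n$ be a minimizing sequence for $M(\nu)$. By Appendix A it is bounded in $X$, so all its translates are precompact in $L^2_{\rm loc}$.

Repeatedly select a unit interval of nearly maximal $L^2$ norm, at a diverging distance from those already selected. Along a subsequence, this yields at most countably many centers $x_n^k$, $k\ge1$, with diverging mutual distances and two properties:

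* $\phi_n(\cdot+x_n^k)\to\phi^k\ne0$ in $L^2_{\rm loc}$.
* For each $\delta>0$ there are finitely many centers and a radius $L$ such that, for large $n$, the norm of $\phi_n$ is below $\delta$ on every unit interval farther than $L$ from those centers.

The integrand of $G$ in (2.3) is nonnegative, and it converges near each center by Appendix A. Fatou's lemma then gives
$$\liminf E_{\rm sea}[\phi_n]\ge\sum_kE_{\rm sea}[\phi^k],\qquad\liminf\|\phi_n\|^2\ge\sum_k\|\phi^k\|^2 .$$

Fix an $E$ in the gap that is not an eigenvalue of any $\phi^k$, and follow the Prüfer angle from left to right. Between the centers it stays near a stable point, by Appendix A. Near the $k$th center it converges to the Prüfer angle of $\phi^k$, and so gains $2\pi Q^k(E)$. Hence for large $n$
$$Q_n(E)=Q(E)\equiv\sum_kQ^k(E),$$
with finitely many nonzero terms. By (3.1) and monotonicity, the integrands in (2.6) are uniformly bounded, so those integrals converge.

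We now distribute the fermion number among the lumps. Add a trivial lump $\phi^0=0$, for which $Q^0=0$.

Suppose that $Q(\mu-)\le\nu\le Q(\mu+)$ for some $\mu$ in the gap. Choose $B_k\in[Q^k(\mu-),Q^k(\mu+)]$ with sum $\nu$, at most one of them not an integer.

If there is no such $\mu$, then $Q<\nu$ throughout the gap or $Q>\nu$ throughout. For $k\ge1$ take $B_k=Q^k(1-)$ in the first case and $B_k=Q^k(-1+)$ in the second. Assign the remainder to $B_0$.

In every case, the numbers $B_k-Q^k(E)$ have a common sign for almost every $E$. The integrals in (2.6) are therefore additive, and
$$M(\nu)\ge\sum_{k\ge0}\mathcal E_{B_k}[\phi^k]+\frac\gamma{2\pi}\Big(\liminf\|\phi_n\|^2-\sum_k\|\phi^k\|^2\Big).\tag{5.1}$$

If two of the $B_k$ were nonzero, the sum would exceed $M(\nu)$ by (3.3), (4.8) and (4.9). So one lump carries all of $\nu$. It is not $\phi^0$, because $\mathcal E_\nu[0]=\nu>M(\nu)$. This lump is therefore a minimizer. By (5.1) there are no other nonzero lumps and no norm is lost. The convergence is thus strong in $L^2$ along a subsequence.

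It remains to locate the valence level. Since $\nu e_1\le M(\nu)<\nu$, we have $e_1<1$. Suppose that $e_1=-1$. For $\nu<1$ this gives $M(\nu)\ge M(1)+1-\nu$, contradicting (4.9). For $\nu=1$, the strict form of (4.1) contradicts (3.6). This proves result I.

## 6 The Bag Near the Chiral Limit

The upper bound in (1.5) follows from (3.5) and (3.6). We prove the matching lower bound.

### 6.1 Complete filling

By (3.2), a background with $\mathcal E_1=O(\sqrt\gamma)$ has $f(-e_1)=O(\sqrt\gamma)$. Hence $1+e_1=O(\gamma^{1/3})$. Inequality (4.1) then gives (1.5) for $\nu=1$.

### 6.2 Partial filling

Fix $\nu<1$. Let $\phi$ be smooth and compactly supported, with $\mathcal E_\nu\le M_0(\nu)+O(\sqrt\gamma)$. Constants may depend on $\nu$. Write $e=e_1=\cos\theta$ and $k=\sin\theta$. The $\theta$ derivative of $f(e)+\nu e$ is $(\theta-\pi\nu)\sin\theta/\pi$, so for some $c>0$
$$f(e)+\nu e\ge M_0(\nu)+c\,(\theta-\pi\nu)^2 .\tag{6.1}$$
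By (3.2), $\theta=\pi\nu+O(\gamma^{1/4})$, and every other level lies within $O(\gamma^{1/3})$ of a threshold.

We remove the valence level by double commutation [17]. Let $\psi$ be its normalized eigenfunction and $\alpha$ its Prüfer angle. Put
$$F(x)=\int_{-\infty}^x|\psi|^2,\qquad\Lambda=\frac{|\psi|^2}{2F(1-F)},\qquad\Delta^\circ=\Delta-2\Lambda(1-F)e^{i\alpha}.\tag{6.2}$$
If $\Psi$ solves the Dirac equation for $\Delta$ at energy $z=\cos\zeta$, then $\Psi-\psi\,\psi^\dagger\sigma_3\Psi/(i(z-e)F)$ solves it for $\Delta^\circ$. Comparing asymptotic forms gives
$$|a|=|a^\circ|\,\left|\frac{\sin\frac12(\zeta-\theta)}{\sin\frac12(\zeta+\theta)}\right| .$$
So $\Delta^\circ$ is a regular twisted background with the same $\ell(\xi)$ and the same levels, except for $e$. By (2.6) and (2.7),
$$\mathcal E_\nu\ge f(e)+\nu e+E_{\rm sea}[\Delta^\circ]+\frac\gamma{2\pi}\|\phi\|^2 .\tag{6.3}$$

Write $\Delta^\circ=e^{i\alpha^\circ}(1+r+ip)$ as in (2.10), with $\alpha^\circ(+\infty)=0$. Equations (6.1), (6.3) and (2.9) give
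$$\|r\|^2+\|p\|^2=O(\sqrt\gamma),\qquad\|\phi\|^2=O(\gamma^{-1/2}),\qquad2\pi E_{\rm sea}[\Delta^\circ]\ge\|p\|^2-O(\gamma^{5/6}).\tag{6.4}$$

We now rebuild $\Delta$ from $\Delta^\circ$. By (6.2), $\alpha$ also solves (2.4) for $\Delta^\circ$ at energy $e$. Because $e$ is the level $e_1$, this angle runs from $\pi/2-\theta$ to the unstable point $u_*=\pi/2+\theta$. Thus $u=\alpha-\alpha^\circ$ solves (2.11) and tends to $u_*$ at $+\infty$. Integrating backwards, as in Appendix A,
$$\|u-u_*\|_{H^1}=O(\gamma^{1/4}),\qquad\alpha^\circ(-\infty)=-2\theta .$$

It follows that $b=-{\rm Re}(\Delta^\circ e^{-i\alpha})$ satisfies $\|b-k\|=O(\gamma^{1/4})$. From $(\ln|\psi|^2)'=2\,{\rm Re}(\Delta e^{-i\alpha})$ we find
$$(1/\Lambda)'=2b/\Lambda-2,\qquad\Lambda(+\infty)=k,\qquad F'=2\Lambda F(1-F).$$
The first equation is linear and stable backwards, so $\|\Lambda-k\|_{H^1}=O(\gamma^{1/4})$. Place the origin where $F=\frac12$. Then $F$ differs from the unit step by at most $e^{-k|x|}$. Since $2ke^{iu_*}=e^{2i\theta}-1$,
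$$\Delta=e^{i\alpha^\circ}\big[1+(e^{2i\theta}-1)(1-F)\big]+\rho,\qquad\|\rho\|=O(\gamma^{1/4}).\tag{6.5}$$

Define $\beta=\alpha^\circ+2\theta$ for $x<0$ and $\beta=\alpha^\circ$ for $x>0$. This phase vanishes at both ends and jumps by $-2\theta$ at the origin. By (6.5), $\Delta-\rho-e^{i\beta}$ is bounded in $L^1$. By (6.4), $\|\phi\|\,\|\rho\|=O(1)$. Therefore $\|\phi\|^2\ge\|e^{i\beta}-1\|^2-O(1)$, and (6.3) becomes
$$2\pi\big[\mathcal E_\nu-f(e)-\nu e\big]\ge\int_{x\ne0}\Big[\frac{\beta'^2}4+m_\pi^2\sin^2\frac\beta2\Big]dx-O(\gamma^{5/6}).\tag{6.6}$$

The integrand is at least $m_\pi|\beta'\sin(\beta/2)|$. With $W(w)=\frac12\int_0^{|w|}|\sin(v/2)|\,dv$ and $\beta_-=\beta(0-)$, the integral is at least
$$2m_\pi\big[W(\beta_-)+W(\beta_--2\theta)\big]\ge4m_\pi\Big(1-\cos\frac\theta2\Big).\tag{6.7}$$
Indeed, on $0\le\beta_-\le2\theta$ the bracket equals $2-2\cos\frac\theta2\cos\frac{\beta_--\theta}2$, and it grows outside that interval. Equality holds only at $\beta_-=\theta$.

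By (6.1), replacing $\theta$ with $\pi\nu$ in the total costs only $O(\gamma)$. This proves (1.5).

To obtain the profile, approximate a minimizer in $X$ by backgrounds of the above kind. In the variable $y=m_\pi x$, the functions $\beta$ form a minimizing sequence for $\int[\frac14\beta_y^2+\sin^2(\beta/2)]\,dy$ with limiting jump $-2\pi\nu$. By (6.7) and the first order equation $|\beta_y|=2|\sin(\beta/2)|$, the only minimizer is (1.6).

Weak $H^1$ compactness on each half line then gives local uniform convergence to $\beta_*$. Convergence of the energy upgrades this to $L^2$ convergence of $e^{i\beta}$. At fixed $x$, we have $\alpha^\circ\to-\pi\nu$ and $F\to\frac12[1+\tanh(x\sin\pi\nu)]$, so (6.5) tends to (1.2). This proves result III.

For small $\nu$, the second term of (1.5) is $\pi\nu^2m_\pi/4$. Its $\nu$ derivative reproduces the leading level shift in Eq. (80) of [10]. The mass printed in Eq. (91) of that paper has $3/4$ in place of $1/4$, which the variational bound (3.5) excludes.

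## Appendix A: Continuity and Compactness

Let $\phi\in L^2$ and $z=i\omega$ with $\omega>0$. Dirac operators are in the limit point case [15]. Hence (2.1) has exactly one solution with $|s|\le1$ on the whole line, and this solution has $|s|<1$. By uniqueness, $L^2_{\rm loc}$ convergence of $\phi$ implies locally uniform convergence of $s$.

The deviation $y=s-(\kappa-\omega)$ from the vacuum obeys
$$y'=-(2\kappa+y)\,y+\phi-\bar\phi s^2,\qquad{\rm Re}(2\kappa+y)\ge\kappa+\omega-1>0 .\tag{A.1}$$
Thus $y\in H^1$. The difference of two such solutions obeys a linear equation, with damping $2\kappa$ plus an $L^2$ function. By Gronwall's inequality, $y$ depends continuously on $\phi$. So $G(\kappa)$, defined by the integral in (2.3), is continuous on $L^2$.

For large $\kappa$ and bounded $\|\phi\|$, (A.1) gives $\|y\|=O(\kappa^{-1})$ and $\|s\|_\infty=O(\kappa^{-1/2})$. Substituting back,
$$D-1=2\kappa(\partial_x+2\kappa)^{-1}\phi+O_{L^2}(\kappa^{-1}),\qquad\|\lambda-\kappa\|^2=O(\kappa^{-1}).$$
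Consequently
$$G(\kappa)=\int\frac{\xi^2}{\xi^2+4\kappa^2}\,|\hat\phi(\xi)|^2d\xi+O(\kappa^{-1}).\tag{A.2}$$
The error is integrable at large $t$, and the $t$ integral of the kernel grows like $\ln|\xi|$.

For small $t$, (2.7) gives $G(\cosh t)\le{\rm const}\cdot(1+|\ln t|)\,G(\cosh1)$. This extends from regular backgrounds to $L^2$ by continuity. By dominated convergence, $2\pi E_{\rm sea}$ is the quadratic form obtained from (A.2) plus a functional continuous on $L^2$. Also, since $G\ge0$, bounds on $E_{\rm sea}$ and $\|\phi\|$ imply a bound in $X$.

Equations (2.4) and (2.11) both have the form $u'=2E-2\sin u+\epsilon(x,u)$, with $|\epsilon|\le v(x)$ and $v\in L^2$. The unperturbed stable point attracts at the rate $2\sqrt{1-E^2}$. Gronwall's inequality gives three facts:

1. A solution that starts near a stable point stays near it, for as long as the norm of $v$ on unit intervals is small.
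2. If $\|v\|$ is small, the solution issuing from the stable point at $-\infty$ satisfies $\|u-\arcsin E\|_{H^1}\le{\rm const}\cdot\|v\|$.
3. The same statements hold for the unstable point when $x$ is reversed.

It follows that $Q(E)$ is defined for $\phi\in L^2$, and is locally constant in $\phi$ when $E$ is not an eigenvalue. The levels $e_j$ and the integrals in (2.6) are therefore continuous on $L^2$. Hence $\mathcal E_B$ is continuous on $X$.

## Appendix B: The Energy of a Chirally Rotated Kink

We prove (3.4). By continuity we may take $V\ge0$ smooth and rapidly decaying. The Hamiltonian of $e^{i\tau\chi}\Delta_\theta$ is unitarily equivalent to $H_\tau=H[\Delta_\theta]+\tau V$, and $I$ does not depend on $\tau$. With $\mathcal R=(H_\tau-z)^{-1}$,
$$\partial_\tau\ln|a|={\rm Re}\int V\,{\rm tr}\,\mathcal R(x,x)\,dx,\qquad\partial_\tau^2\ln|a|=-{\rm Re}\,{\rm Tr}(V\mathcal RV\mathcal R).$$

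Restrict the integral (2.2) to $\varepsilon<\omega<K$. Let $\Pi$ be the spectral measure of $H_\tau$, and put $d\sigma={\rm Tr}[V\,d\Pi(E)\,V\,d\Pi(E')]\ge0$. Performing the $\omega$ integral,
$$\partial_\tau^2\Omega=\iint\big\langle L_K-L_\varepsilon\big\rangle\,d\sigma,\qquad L_K(\xi)=\frac1\pi\,\frac K{(\xi-\mu)^2+K^2},$$
where the brackets denote the average over $\xi$ between $E$ and $E'$.

Drop the term $L_\varepsilon$. For $K\ge1$ we have $\langle L_K\rangle\le L_K(E)\,[1+(1+2(E-E')^2)/K]$. Since $[H_\tau,V]=-i\sigma_3V'$,
$$\partial_\tau^2\Omega\le\int\Big[V^2+\frac{V^2+2V'^2}{K}\Big]\,{\rm tr}\,L_K(H_\tau)(x,x)\,dx .$$
The local density of states ${\rm tr}\,L_K(H_\tau)(x,x)$ tends uniformly to its free value $1/\pi$ as $K\to\infty$. Removing the cutoffs, we conclude that
$$\Omega_\tau(\mu)-\frac{\tau^2}{2\pi}\int V^2\quad\text{is concave in }\tau .\tag{B.1}$$
The subtracted term is the axial anomaly.

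At $\tau=0$, the one-level resolvent of Feinberg and Zee [4] reads
$${\rm tr}\,\mathcal R(x,x)=\frac z{\sqrt{1-z^2}}-|\psi(x)|^2\,\partial_z\ln a ,$$
where $\psi$ is the normalized bound state. Using $\int V=\pi\nu$ and $\Omega'=-Q$, we find
$$\partial_\tau\Omega_\tau(\mu)\big|_{\tau=0}=-\mu\nu+Q(\mu)\int V|\psi|^2 .\tag{B.2}$$
Here $Q=-\nu$ below the level and $Q=1-\nu$ above it.

For $q=0,1$ define
$$\Phi_q(\tau)=\sup_\mu\big[\Omega_\tau(\mu)+\mu\,(q-\nu+\tau\nu)\big].$$
At $\tau=1$ this is $\mathcal E_q$ without the mass term. The supremum is governed by the integer $n_\tau(\mu)=Q_\tau(\mu)+\nu-\tau\nu$. Comparison of Prüfer angles gives $n_\tau\le n_0\le1$, and $n_\tau(\mu)\ge0$ for $\mu>-1+\sup V$.

For $q=1$ the supremum is therefore always approached as $\mu\to1$. For $q=0$, with $\nu<1$ and $\sup V<2$, there is an interval of $\mu$ on which $n_\tau=0$. Locally in $\tau$, the supremum is then attained at a fixed $\mu$. In both cases (B.1) and (B.2) yield
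$$\Phi_q(1)\le\Phi_q(0)+(q-\nu)\int V|\psi|^2+\frac1{2\pi}\int V^2 .$$

Average over $q=0,1$ with weights $1-\nu$ and $\nu$. The middle term cancels, which expresses the known vanishing of the fermion density of the kink [18]. The first term becomes $f(\cos\theta)+\nu\cos\theta=M_0(\nu)$. For $\nu=1$ only $q=1$ is needed, and $\Delta_\theta=-1$ is a vacuum, with $\Phi_1(0)=0$ and no bound state term. Adding the mass term gives (3.4).
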